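# A short proof that a random polytope contains the polar of its floating body

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guédon, Krahmer, Kümmerle, Mendelson and Rauhut proved that, under small-ball and moment assumptions, a random polytope contains half the polar of a floating body with high probability. We give a half-page proof. It is a single union bound over the vertices of an auxiliary polytope, and it uses no covering, concentration inequality, VC theory, general position or approximation. It needs neither assumption and does not lose the factor one half. A second, independent short argument proves the logarithm-free estimate of Hayakawa, Lyons and Oberhauser and extends it to non-symmetric distributions.

## 1. Introduction

Let $X$ be a random vector in $\mathbb R^n$ with law $\mu$. Let $X_1,\dots,X_N$ be independent copies of $X$, and put
$$P=\operatorname{conv}(X_1,\dots,X_N).$$
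For $p>0$, the floating body of $X$ and its polar are
$$K_p=\{t:\ \mathbb P(\langle X,t\rangle\ge1)\le e^{-p}\},\qquad K_p^\circ=\{y:\ \langle y,t\rangle\le1\text{ for all }t\in K_p\}.$$

**Theorem A** (Guédon, Krahmer, Kümmerle, Mendelson, Rauhut [GKKMR, Theorem 1.6]). *Let $X$ be symmetric. Suppose that for some norm $\|\cdot\|$, some $\gamma,\delta,r,L>0$ and all $t\in\mathbb R^n$,*
$$\mathbb P(|\langle X,t\rangle|\ge\gamma\|t\|)\ge\delta,\qquad(\mathbb E|\langle X,t\rangle|^r)^{1/r}\le L\|t\|.$$
*Let $0<\alpha<1$, $p=\alpha\log(eN/n)$ and $N\ge c_0(\alpha,\delta,r,L/\gamma)\,n$. Then*
$$\tfrac12K_p^\circ\subset\operatorname{conv}(\pm X_1,\dots,\pm X_N)$$
*with probability at least $1-2\exp(-c_1N^{1-\alpha}n^\alpha)$, where $c_1>0$ is an absolute constant.*

The authors remark that the same holds with $P$ on the right.

Later work is phrased in terms of the Tukey depth region. For $0<\varepsilon<1$, this is
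$$D_\varepsilon=\{y:\ \mu(H)\ge\varepsilon\text{ for every open half-space }H\ni y\}.$$
Closed half-spaces define the same set: an open half-space containing $y$ contains a closed one containing $y$, and a closed half-space is a decreasing intersection of open ones.

### Known proofs

I know of three proofs of Theorem A.

1. **The original proof** [GKKMR] applies Chernoff's inequality on a net of the radial boundary of $K_p$. It controls the approximation error by Talagrand's concentration inequality and entropy bounds for VC classes.

2. **Hayakawa, Lyons and Oberhauser** [HLO] removed the small-ball and moment assumptions. For symmetric $X$, $0<\eta<1$ and $\varepsilon N\ge12n$, they proved
$$\mathbb P\big((1-\eta)D_\varepsilon\not\subset P\big)\le\eta^{-n}e^{-\varepsilon N/2}.\tag{1}$$
They first treat a single point and an absolutely continuous law, by a recursion in $N$. They then pass to general laws by smoothing, using a relaxed notion of depth, and to the whole body by a covering argument.

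3. **Pafis and Tziotziou** [PT, Theorem 1.2] also removed the symmetry and the factor $\frac12$. For any $X$, with $\varepsilon=(N/n)^{-\alpha}$ and $N\ge c(\alpha)n$, they proved
$$\mathbb P(D_\varepsilon\not\subset P)\le\exp(-\tfrac12N^{1-\alpha}n^\alpha).\tag{2}$$
They apply the $\varepsilon$-net theorem [HW, KPW], which had been used for random polytopes in [V, N, BFGHR]. The deduction is short, but the quoted theorem contains the main difficulty, namely uniformity over all half-spaces. Written out, this route needs a second sample, a symmetrization, a binomial estimate, the Sauer–Shelah lemma and a bound on the VC dimension.

There is also an older count of facets, due to Dyer, Füredi and McDiarmid [DFM] in the case of the cube. If $\mu$ vanishes on every hyperplane, their argument gives
$$\mathbb P(D_\varepsilon\not\subset P)\le2\binom Nn(1-\varepsilon)^{N-n};$$
see [CTV, Section 4.2] for the resulting volume bound. This does not cover Theorem A, which allows atoms. In that setting $n$ sample points need not determine a hyperplane, and $P$ need not be full-dimensional.

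### What is new

The main contribution is the proof of the following theorem, given in Section 2.

**Theorem 1.**

(a) *For every random vector $X$, every $0<\varepsilon<1$ and every $N\ge n+1$,*
$$\mathbb P(D_\varepsilon\not\subset P)\le\binom{N+2n+2}{n+1}(1-\varepsilon)^{N-n-1}.$$

(b) *For each $0<\alpha<1$ there is $c_0(\alpha)$ such that, for every symmetric $X$, every $N\ge c_0(\alpha)n$ and $p=\alpha\log(eN/n)$,*
$$\mathbb P(K_p^\circ\not\subset P)\le\exp\Big(-\frac1{2e}N^{1-\alpha}n^\alpha\Big).$$

Part (b) implies Theorem A in full, since $\frac12K_p^\circ\subset K_p^\circ$ and $P\subset\operatorname{conv}(\pm X_1,\dots,\pm X_N)$. Part (a) also implies (2).

The principle of a union bound over objects determined by a few sample points is classical. It appears in [DFM], in Clarkson's random sampling method [C], and in the sample compression of Littlestone and Warmuth [LW]. The point here is the choice of objects. We take the cone of all affine inequalities satisfied by the sample, cut it with a fixed cube, as is customary in linear programming, and count the possible vertices. This gives a non-empty polytope for every sample, so there is no degenerate case to treat. The only tools are separation of a point from a polytope, the definition of a vertex, and independence.

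Section 3 is a complement and is not needed for Theorem 1. It gives a short new proof of (1), together with an extension to non-symmetric laws that I have not seen stated.

## 2. Proof of Theorem 1

**Proof of (a).** For $v=(u,a)\in\mathbb R^n\times\mathbb R$, write $H_v=\{x:\langle x,u\rangle>a\}$. Let
$$Q=\big\{(u,a)\in[-1,1]^{n+1}:\ \langle X_i,u\rangle\le a\ \text{ for }i=1,\dots,N\big\}.$$
This is a polytope in $\mathbb R^{n+1}$ containing $0$. It is defined by a list of $N+2n+2$ linear inequalities: one for each sample point and $2n+2$ for the cube.

Suppose that some $y\in D_\varepsilon$ lies outside $P$. Separating $y$ from $P$ and rescaling, we find $(u,a)\in Q$ with $\langle y,u\rangle-a>0$. This expression is linear in $(u,a)$, so it is positive at some vertex $v$ of $Q$. Then $H_v$ contains $y$ and no sample point. In particular it is an open half-space, and $\mu(H_v)\ge\varepsilon$.

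Since $v$ is a vertex, it is the unique solution of some $n+1$ of the listed inequalities, turned into equations. (Otherwise some $w\ne0$ would be orthogonal to the normals of all inequalities tight at $v$, and $v\pm sw$ would lie in $Q$ for small $s>0$.)

Hence, for some set $J$ of $n+1$ positions in the list, the following event occurs:

> $E_J$: the equations indexed by $J$ have a unique solution $v$, this solution satisfies $\mu(H_v)\ge\varepsilon$, and $H_v$ contains no sample point.

Fix $J$ and condition on the sample points whose inequalities are indexed by $J$. There are at most $n+1$ of them. They determine whether the first two conditions hold and, if so, they determine $H_v$. The other sample points, at least $N-n-1$ in number, then miss $H_v$ independently, each with probability at most $1-\varepsilon$. Therefore $\mathbb P(E_J)\le(1-\varepsilon)^{N-n-1}$. Summing over $J$ proves (a). ∎

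**Proof of (b).** Put $\varepsilon=e^{-p}=(eN/n)^{-\alpha}$, so that $\varepsilon N/n=e^{-\alpha}(N/n)^{1-\alpha}$. Choose $c_0(\alpha)\ge8$ so large that $N/n\ge c_0(\alpha)$ implies
$$\varepsilon\le\tfrac12\qquad\text{and}\qquad\varepsilon N\ge8n\log(eN/n).$$

We first check that
$$K_p^\circ\subset D_\varepsilon.\tag{3}$$
Let $y\in K_p^\circ$ lie in the half-space $H=\{x:\langle x,u\rangle>a\}$. If $a<0$, then $\mu(H)\ge\frac12\ge\varepsilon$ by symmetry. If $a\ge0$, choose $b$ with $a<b<\langle y,u\rangle$. Then $\langle y,u/b\rangle>1$, so $u/b\notin K_p$, and $\mu(H)\ge\mathbb P(\langle X,u\rangle\ge b)>\varepsilon$. This proves (3).

Since $n+1\le2n\le N/4$, part (a) gives
$$\mathbb P(D_\varepsilon\not\subset P)\le\binom{2N}{2n}e^{-3\varepsilon N/4}\le\Big(\frac{eN}{n}\Big)^{2n}e^{-3\varepsilon N/4}\le e^{-\varepsilon N/2}.\tag{4}$$
Finally, $\varepsilon N\ge e^{-1}N^{1-\alpha}n^\alpha$. ∎

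This completes the proof of Theorem A.

**Remarks.**

1. Symmetry was used only in (3), an inclusion also observed in [HLO] and [PT]. For arbitrary $X$, the computation (4) with $\varepsilon=(N/n)^{-\alpha}$ and $N/n$ large gives (2).

2. All the events are measurable. Containing a fixed set in $P$ is a closed condition on $(X_1,\dots,X_N)$. The solution $v$ in $E_J$ is given by Cramer's rule, and $v\mapsto\mu(H_v)$ is Borel by Fubini's theorem.

## 3. Complement: removing the logarithm

Theorem 1(a) becomes useful when $N$ is of order $(n/\varepsilon)\log(1/\varepsilon)$, which is enough for Theorem A. Estimate (1) shrinks the body but needs only $N$ of order $n/\varepsilon$. It too has a short proof.

The set $D_\varepsilon$ is the complement of the union of all open half-spaces of measure less than $\varepsilon$. These include $\{x:\pm x_j>R\}$ for large $R$, so $D_\varepsilon$ is compact and convex. Its volume and centroid are taken within its affine hull, a single point having volume one.

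**Theorem 2.** *Let $X$ be any random vector. Suppose that $D=D_\varepsilon$ is non-empty, and let $g$ be its centroid. For all $N\ge1$ and $\eta,\lambda\in(0,1)$,*
$$\mathbb P\big(g+(1-\eta)(D-g)\not\subset P\big)\le\kappa\,(\eta\lambda)^{-n}e^{-(1-\lambda)\varepsilon N}.$$
*Here $\kappa=e$ in general. If $X$ is symmetric, then $g=0$ and one may take $\kappa=2$.*

The constant $\kappa$ enters through one fact: a closed half-space containing $g$ contains at least a fraction $1/\kappa$ of the volume of $D$. For symmetric $X$ this is immediate from $D=-D$. For a general compact convex set, with $\kappa=e$, it is Grünbaum's inequality [G].

The use of nearest points below follows [HLO]. Passing to a random subsample is the technique of Clarkson and Shor [CS]. A related subsampling idea removes a logarithm for stable compression schemes in [BHMZ].

**Proof.** Translate $X$ so that $g=0$. Let $Y$ be uniform on $D$. Let $S\subset\{1,\dots,N\}$ contain each index independently with probability $\lambda$. Take $Y$, $S$ and the sample to be independent. Put $P_S=\operatorname{conv}(X_i:i\in S)$, with the convention $\operatorname{dist}(Y,\emptyset)=\infty$. We estimate in two ways the probability of
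$$E=\{\operatorname{dist}(Y,P_S)=\operatorname{dist}(Y,P)>0\}.$$

*Upper bound.* Condition on $Y$, $S$ and $(X_i)_{i\in S}$. We may assume that $S\ne\emptyset$ and $Y\notin P_S$, since otherwise $E$ fails. Let $z$ be the point of $P_S$ nearest to $Y$. The open half-space
$$H=\{x:\langle x-z,Y-z\rangle>0\}$$
contains $Y\in D$, so $\mu(H)\ge\varepsilon$. If some $X_j$ lies in $H$, a small step from $z$ towards $X_j$ stays in $P$ and reduces the distance to $Y$, so $E$ fails. Thus $E$ requires all $N-|S|$ remaining points to miss $H$, and
$$\mathbb P(E)\le\mathbb E(1-\varepsilon)^{N-|S|}=\big(1-(1-\lambda)\varepsilon\big)^N\le e^{-(1-\lambda)\varepsilon N}.$$

*Lower bound.* Condition instead on a sample for which some $x\in(1-\eta)D$ lies outside $P$. Choose a closed half-space $G$, with $0$ on its boundary, such that $x+G$ misses $P$. By convexity of $D$,
$$x+\eta(D\cap G)\subset D\setminus P.$$
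Since $\dim D\le n$, it follows that $Y\notin P$ with probability at least $\eta^n/\kappa$.

Given such a $Y$, its nearest point in $P$ lies on a supporting hyperplane of $P$. By Carathéodory's theorem in that hyperplane, the nearest point is a convex combination of at most $n$ sample points. With probability at least $\lambda^n$, all their indices belong to $S$, and then $E$ occurs. Hence
$$\mathbb P(E)\ge\kappa^{-1}(\eta\lambda)^n\,\mathbb P\big((1-\eta)D\not\subset P\big).$$
Comparing the two bounds proves the theorem. ∎

Take $\lambda=\frac14$ and suppose that $\varepsilon N\ge12n$. Then $\kappa4^n\le e^{3n}\le e^{\varepsilon N/4}$, so the bound in Theorem 2 is at most $\eta^{-n}e^{-\varepsilon N/2}$. This is (1), with the same constants, now for every distribution, provided the dilation is taken about the centroid of $D_\varepsilon$.
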